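# σ-localized Émery compactness for quasimartingales, and Komlós theorems for semimartingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melnikov proved that a sequence of semimartingales has convex combinations converging in the σ-localized Émery sense, under a hypothesis equivalent to $H^1$-boundedness for some equivalent measure. We obtain the same conclusion from boundedness in the quasimartingale norm. This covers all $L^1$-bounded sequences of martingales and all sequences of nonnegative supermartingales with bounded initial values. If the maximal jumps are also bounded in $L^1$, the convex combinations can be replaced by hereditary Cesàro means. Under Melnikov's own hypothesis, one family of localizing sets serves all these means, and the convergence is also almost sure. Counterexamples separate the three results.

## 1. Introduction

We work on $(\Omega,\mathcal F,(\mathcal F_t)_{0\le t\le T},\mathbb P)$, with the usual conditions and $\mathcal F_0$ trivial. Semimartingales are càdlàg. Stochastic integrals $\xi\cdot X$ and quadratic variations $[X]$ start at $0$. We put $X^*=\sup_{t\le T}|X_t|$ and $\inf\emptyset=\infty$. The Émery topology, modulo initial values, is given by
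$$d(X)=\sup\{\mathbb E[1\wedge(\xi\cdot X)^*]:\ \xi\text{ predictable},\ |\xi|\le1\}.$$

An *exhaustion* is an increasing sequence $(D_m)$ of predictable sets with union $\Omega\times[0,T]$. We say that $Y^n\to Y$ *σ-locally*, along $(D_m)$, if
$$d(1_{D_m}\cdot(Y^n-Y))\to0\quad\text{for every }m.$$
Intersecting two exhaustions shows that the limit is unique up to an additive constant. *Forward convex combinations* of $(X^n)$ are processes $Y^n\in\operatorname{co}\{X^k:k\ge n\}$.

### 1.1 Previous results

To my knowledge, the strongest general result is the following.

**Theorem (Melnikov [M1, Theorems 1 and 2]).** *Assume*

**(M)** *the set $\operatorname{co}\{|(\xi\cdot X^n)_T|: n\in\mathbb N,\ \xi\text{ predictable},\ |\xi|\le1\}$ is bounded in probability.*

*Then some forward convex combinations $Y^n$ converge σ-locally to a semimartingale $Y$. One can also arrange that $d(1_{G_n^c}\cdot Y^n-Y)\to0$ for disjoint predictable sets $G_n$.*

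For supermartingales, [M1, Theorem 5] obtains (M), after passing to convex combinations, provided $\operatorname{co}\{(X^n)^*\}$ is bounded in probability.

Earlier, Delbaen and Schachermayer [DS] treated $H^1$-bounded martingales. For stochastic integrals of one fixed local martingale, suitably bounded below, they also showed that a Fatou limit is a stochastic integral minus an increasing process. Vector-valued $H^1$ results appear in [M2], with a remark on Cesàro convergence, uniformly in probability, when the jumps are uniformly integrable.

For arbitrary nonnegative supermartingales with bounded initial values, forward convex combinations were known to converge in the Fatou sense (Föllmer and Kramkov [FK]) and in probability at every stopping time (Czichowsky and Schachermayer [CS]). In [CS], integrals of finite variation integrands converge as well.

### 1.2 New results

Define the quasimartingale norm
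$$\|X\|_q=\inf\{U_0+V_0:\ X=U-V,\ \ U,V\text{ nonnegative supermartingales}\}.$$
A martingale has $\|X\|_q=\mathbb E|X_T|$, and a nonnegative supermartingale has $\|X\|_q=X_0$. Consider two conditions.

**(Q)** Under some $\mathbb Q\sim\mathbb P$, $\ \sup_n\|X^n-X^n_0\|_q<\infty$.

**(J)** Under some $\mathbb Q\sim\mathbb P$, $\ \sup_n\big(\|X^n-X^n_0\|_q+\mathbb E_{\mathbb Q}(\Delta X^n)^*\big)<\infty$.

Lemma 1 shows that (M) ⇒ (J) ⇒ (Q). Fix a countable dense set $\mathbb T\subset[0,T]$ containing $0$ and $T$.

**Theorem 1.** *Under (Q), some forward convex combinations $Y^n$ converge σ-locally to a semimartingale $Y$, and $d(1_{G_n^c}\cdot Y^n-Y)\to0$ for some disjoint predictable sets $G_n$. Working under $\mathbb Q$, one can also arrange the following.*

*(a) If $\|X^n\|_q\le C$ for all $n$, then $Y_0=\lim Y^n_0$ and $\|Y\|_q\le C$.*

*(b) If the $X^n$ are nonnegative supermartingales with $\sup_nX^n_0<\infty$, then $Y$ is a nonnegative supermartingale. The limits $F_t=\lim_nY^n_t$ exist a.s. for $t\in\mathbb T$, and $Y-F$ is nondecreasing on $\mathbb T$ with $Y_0=F_0$.*

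**Corollary.** *Let $Z$ be a semimartingale with $Z>0$ and $Z_->0$. If $\sup_n\|ZX^n\|_q<\infty$, then some forward convex combinations of $(X^n)$ converge σ-locally to a semimartingale.*

The corollary applies to nonnegative wealth processes with bounded initial capital in any market with a strictly positive supermartingale deflator.

The next theorem has both a weaker hypothesis and a stronger conclusion than Melnikov's.

**Theorem 2.** *Under (J), there are a subsequence and a semimartingale $Y$ such that, for every further subsequence $(X^{n_k})$, the means $\frac1N\sum_{k\le N}X^{n_k}$ converge σ-locally to $Y$.*

A *weight* is a finitely supported probability vector $\lambda$ on $\mathbb N$. Put $|\lambda|=\max_n\lambda_n$. Define the seminorm $\Theta(X)=X^*+[X]_T^{1/2}$.

**Theorem 3.** *Under (M), there are a subsequence, again denoted $(X^n)$, a semimartingale $Y$ and a single exhaustion $(D_m)$ such that, for every $m$:*

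*(i) $d\big(1_{D_m}\cdot(\sum_n\lambda_nX^n-Y)\big)\to0$ as $|\lambda|\to0$, uniformly over weights $\lambda$;*

*(ii) for every further subsequence, $\Theta\big(1_{D_m}\cdot(\frac1N\sum_{k\le N}X^{n_k}-Y)\big)\to0$ almost surely.*

For processes consisting of one jump at time $T$, part (ii) is the convergence assertion of Komlós's theorem. In that case (M), along a subsequence, is also necessary, by Berkes, Karatzas and Schachermayer [BKS, Theorem 2.1].

**Theorem 4 (sharpness).**

*(a) There are continuous nonnegative martingales with $X^n_0=1$ such that no sequence of forward convex combinations satisfies (M). They satisfy (J), but no subsequence admits a single exhaustion along which the Cesàro means of all its subsequences converge.*

*(b) Let $\Phi\ge0$ be nondecreasing with $\Phi(x)/x\to0$ as $x\to\infty$. There are nonnegative martingales with $X^n_0=1$ and $\sup_n\mathbb E\,\Phi((\Delta X^n)^*)<\infty$ such that no subsequence has σ-locally convergent Cesàro means.*

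Thus Theorems 1 and 2 apply to sequences that violate Melnikov's hypothesis even after convexification. The first moment in (J) cannot be replaced by any sublinear moment. We do not claim that (Q) is necessary in Theorem 1.

The main idea is to localize on predictable sets where the left limits $X^n_-$ are bounded, or converge uniformly. Such sets exist even when $\sup_n(X^n)^*=\infty$ almost surely, and Lemma 3 gives $H^1$ estimates on them.

## 2. Preliminaries

For a special semimartingale $X=M+A$ with $X_0=0$, in canonical decomposition, put
$$\|X\|_{\mathcal H}=\mathbb E\big([X]_T^{1/2}+\operatorname{var}(A)_T\big).$$
This is an equivalent norm on the usual Banach space $\mathcal H$ of $H^1$-semimartingales. We use the following standard facts. For (S1)–(S3) see [DM, E, JS, P].

**(S1)** The functional $d$ defines a complete vector topology on semimartingales null at $0$, invariant under equivalent changes of measure. We have $d(\xi\cdot X)\le d(X)$ for $|\xi|\le1$, and $d(1_{D_m^c}\cdot X)\to0$ for every exhaustion. If $d(X^n)\to0$, then $\Theta(X^n-X^n_0)\to0$ in probability. Stochastic integrals agree on any event on which the paths of the integrands and of the integrators agree.

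**(S2)** For $X\in\mathcal H$, both $\mathbb E\,\Theta(X)$ and $d(X)$ are at most $c\|X\|_{\mathcal H}$. If $\mathbb E[X]_T^{1/2}<\infty$, then $X$ is special, and its martingale part satisfies $\mathbb E[M]_T\le\mathbb E[X]_T$. If $J$ is adapted, of integrable variation and null at $0$, then its compensator satisfies $\mathbb E\operatorname{var}(J^p)_T\le\mathbb E\operatorname{var}(J)_T$. Both $\|J\|_{\mathcal H}$ and $\|J\|_q$ are at most $2\,\mathbb E\operatorname{var}(J)_T$.

**(S3)** If $\|X\|_q<\infty$, then $X=X_0+M+A$ is special. For stopping times $\tau\le T$ and $a>0$, each of
$$\mathbb E\operatorname{var}(A)_T,\qquad\mathbb E|X_\tau|,\qquad\|X^\tau\|_q,\qquad a\,\mathbb P(X^*>a)$$
is at most $\|X\|_q$.

**(S4)** (Komlós [K].) On a finite measure space, an $L^1$-bounded sequence has a subsequence all of whose subsequences converge a.e. in Cesàro mean to one integrable function. The *block means* $\frac1n\sum_{n<k\le2n}f_k$ then converge too, and they are forward convex combinations.

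**(S5)** (Kadec–Pełczyński.) On a finite measure space, an $L^1$-bounded sequence has a relabelled subsequence with $(|f_n|\wedge2^n)$ uniformly integrable. Indeed, [AK, Lemma 5.2.8] gives a subsequence and disjoint sets $G_n$ with $(f_n1_{G_n^c})$ uniformly integrable. Thin it so that $G_n$ has measure at most $4^{-n}$.

**(S6)** ([BS, Lemma 2.3].) A convex set of nonnegative random variables that is bounded in probability is bounded in $L^1(\mathbb Q)$ for some $\mathbb Q\sim\mathbb P$.

Call a family of semimartingales *UT* if the variables $(\xi\cdot X)^*$, for $X$ in the family and $|\xi|\le1$, are bounded in probability. The variables $[X]_T$ are then bounded in probability too. To see this, take $X_0=0$, write $[X]=X^2-2X_-\cdot X$, and truncate the integrand at level $a$, which changes nothing on $\{X^*\le a\}$.

The first lemma is essentially due to Yor; compare [DM, VII.104].

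**Lemma 1.** *(M) holds if and only if $(X^n-X_0^n)$ is bounded in $\mathcal H$ under some $\mathbb Q\sim\mathbb P$. In particular, (M) implies (J).*

*Proof.* Assume (M). By (S6), $\mathbb E_{\mathbb Q}|(\xi\cdot X^n)_T|\le C$ for some $\mathbb Q\sim\mathbb P$, all $n$ and all $|\xi|\le1$. Let $\xi$ take deterministic signs on the intervals of a partition, and average over the signs. Khintchine's inequality gives
$$\mathbb E_{\mathbb Q}\Big(\sum_i(X^n_{t_{i+1}}-X^n_{t_i})^2\Big)^{1/2}\le\sqrt2\,C.$$
By Fatou's lemma, $\mathbb E_{\mathbb Q}[X^n]_T^{1/2}\le\sqrt2\,C$. So $X^n$ is special, with drift $A^n$. Choose a predictable $\xi$ with $|\xi|\le1$ and $\xi\cdot A^n=\operatorname{var}(A^n)$. Localizing the martingale part gives $\mathbb E_{\mathbb Q}\operatorname{var}(A^n)_T\le C$.

The converse follows from (S2). For the last assertion, use $\|M+A\|_q\le\mathbb E|M_T|+2\mathbb E\operatorname{var}(A)_T$ and $(\Delta X)^*\le[X]_T^{1/2}$. ∎

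**Lemma 2 (a clock).** *Given countably many semimartingales $X^n$, there is a predictable increasing process $\Lambda$ with $\Lambda_0=0$ and $\Lambda_T\le1$ such that the measure $\nu(D)=\mathbb E(1_D\cdot\Lambda)_T$ on predictable sets has these properties.*

*(a) If $\nu(D)=0$, then $1_D\cdot X^n=0$ for all $n$.*

*(b) If $X^n$ is special and its drift $A^n$ has integrable variation, then $A^n=\varphi^n\cdot\Lambda$ with $\int|\varphi^n|\,d\nu=\mathbb E\operatorname{var}(A^n)_T$.*

*(c) Every semimartingale $X$ satisfies $\int|X_-|\,d\nu\le\|X\|_q$.*

*Proof.* Decompose $X^n=X^n_0+M^n+A^n$, canonically when possible. Put
$$B=\sum_n2^{-n}\big(1-e^{-[M^n]-\operatorname{var}(A^n)}\big),\qquad\Lambda=1-e^{-B^p}.$$
For a finite increasing function $g$, the measures $dg$ and $d(1-e^{-g})$ are equivalent. Hence $\nu(D)=0$ gives $1_D\cdot B^p=0$, then $1_D\cdot B=0$, and then $1_D\cdot M^n=1_D\cdot A^n=0$. This proves (a).

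For (b), let $\varphi^n$ be the $\nu$-density of the signed measure $D\mapsto\mathbb E(1_D\cdot A^n)_T$. Then $A^n-\varphi^n\cdot\Lambda$ is a predictable martingale of finite variation, so it vanishes.

For (c), let $U$ be a nonnegative supermartingale. Since $\Lambda$ is predictable, integration by parts [JS, I.4.49] gives
$$(1-\Lambda)U+U_-\cdot\Lambda=U_0+(1-\Lambda)\cdot U.$$
This is a nonnegative local supermartingale, so $\int U_-\,d\nu\le U_0$. Apply this to both terms of $X=U-V$. ∎

## 3. The main estimate and three limit lemmas

The next proof uses a convex test function. The device is analogous to the one used by Boccardo and Murat [BM] to prove convergence of gradients in elliptic equations.

**Lemma 3.** *Let $\|X\|_q<\infty$, with canonical decomposition $X=X_0+M+A$. Let $\delta>0$ and let $D\subset\{|X_-|\le\delta\}$ be predictable. Then*
$$\|1_D\cdot X\|_{\mathcal H}\le7(\delta\|X\|_q)^{1/2}+49\|X\|_q,\tag{1}$$
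$$\|1_D\cdot X\|_{\mathcal H}\le7\|X\|_q^{1/2}\big(\delta+\mathbb E(\Delta X)^*\big)^{1/2}+\mathbb E\operatorname{var}(1_D\cdot A)_T.\tag{2}$$
*Moreover, every $\|\cdot\|_q$-bounded family is UT.*

*Proof.* Let $\phi(x)=\sqrt{\delta^2+x^2}-\delta$. This function is convex, with $0\le\phi(x)\le|x|$ and $|\phi'|\le1$. On $[-2\delta,2\delta]$ we have $\phi''\ge1/(12\delta)$. For $|x|\le\delta$, Taylor's formula gives
$$\phi(x+y)-\phi(x)-\phi'(x)y\ \ge\ \frac1{12\delta}\int_0^{|y|\wedge\delta}(|y|-u)\,du\ \ge\ \frac{y^2}{24(\delta\vee|y|)}.$$
Define
$$\Gamma_t=\int_0^t\frac{1_D}{\delta\vee|\Delta X|}\,d[X].$$
Itô's formula yields $\Gamma/24\le\phi(X)-\phi'(X_-)\cdot X$. Localize $\phi'(X_-)\cdot M$, take expectations, and use (S3) and monotone convergence. This gives
$$\mathbb E\,\Gamma_T\le48\|X\|_q.$$

The continuous part and the jumps of size at most $\delta$ contribute at most $\delta\Gamma_T$ to $[1_D\cdot X]_T$. The absolute values of the remaining jumps of $1_D\cdot X$ sum to at most $\Gamma_T$. Thus
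$$[1_D\cdot X]_T^{1/2}\le(\delta\Gamma_T)^{1/2}+\Gamma_T.$$
Together with (S3), this proves (1). We also have $[1_D\cdot X]_T\le(\delta+(\Delta X)^*)\Gamma_T$, and Cauchy–Schwarz gives (2).

Finally, $\xi\cdot X=(\xi1_{\{|X_-|\le\delta\}})\cdot X$ on $\{X^*\le\delta\}$, and $\mathbb P(X^*>\delta)\le\|X\|_q/\delta$. So (1) and (S2) give the UT property. ∎

Part (a) of the next lemma uses a change of measure in the manner of Mémin [Mé].

**Lemma 4.** *Let $(D_m)$ be an exhaustion.*

*(a) If $(Y^n)$ is UT and $(1_{D_m}\cdot Y^n)_n$ is $d$-Cauchy for each $m$, then $Y^n$ converges along $(D_m)$ to a semimartingale.*

*(b) If $Y^n\to Y$ along $(D_m)$, then $d(1_{G_k^c}\cdot Y^{n_k}-Y)\to0$ for some subsequence and some disjoint predictable sets $G_k$.*

*Proof.* (a) Let $Z^m=\lim_n1_{D_m}\cdot Y^n$. Then $Z^m=1_{D_m}\cdot Z^l$ for $l\ge m$. The family $(Z^m)$ is UT, because $\xi\cdot Z^m=\lim_n(\xi1_{D_m})\cdot Y^n$. Hence the increasing sequence $[Z^m]_T$ has a finite limit.

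Pass to an equivalent measure under which this limit is integrable, and write $Z^m=M^m+A^m$ canonically. By (S2),
$$\mathbb E[M^l-M^m]_T\le\mathbb E\big([Z^l]_T-[Z^m]_T\big)\to0\qquad(l\ge m\to\infty).$$
For suitable $|\xi^m|\le1$ we have $\operatorname{var}(A^m)=\xi^m\cdot Z^m-\xi^m\cdot M^m$. So the variables $\operatorname{var}(A^m)_T$ are bounded in probability. Since $A^m=1_{D_m}\cdot A^l$, they increase to a finite limit, and
$$\operatorname{var}(A^l-A^m)_T=\operatorname{var}(A^l)_T-\operatorname{var}(A^m)_T\to0.$$
Thus $(Z^m)$ is $d$-Cauchy. Its limit $Y$ satisfies $1_{D_m}\cdot Y=Z^m$.

(b) Put $m_1=1$. Given $m_k$, choose $n_k>n_{k-1}$ with $d(1_{D_{m_k}}\cdot(Y^{n_k}-Y))\le1/k$. Then choose $m_{k+1}>m_k$ with $d(1_{D_{m_{k+1}}^c}\cdot Y^{n_k})\le1/k$. For $G_k=D_{m_{k+1}}\setminus D_{m_k}$,
$$d(1_{G_k^c}\cdot Y^{n_k}-Y)\le2/k+d(1_{D_{m_k}^c}\cdot Y)\to0.\qquad∎$$

**Lemma 5.** *Let $R^n$ be semimartingales with $\sum_n\mathbb P((R^n)^*>0)<\infty$. Then $d(\sum\lambda_nR^n)\to0$ uniformly as $|\lambda|\to0$. For every predictable $D$ and every subsequence, $\Theta(1_D\cdot\frac1N\sum_{k\le N}R^{n_k})\to0$ a.s.*

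*Proof.* For every $p$,
$$d\Big(\sum_n\lambda_nR^n\Big)\le\sum_{n\le p}d(\lambda_nR^n)+\sum_{n>p}\mathbb P((R^n)^*>0).$$
This gives the first claim. By Borel–Cantelli, almost surely only finitely many of the paths $1_D\cdot R^n$ are nonzero. This gives the second. ∎

The last lemma is a form of the classical weak Banach–Saks argument; compare Szlenk [S].

**Lemma 6.** *Let $\iota$ be a bounded linear map from a Hilbert space $\mathcal K$ to a Banach space $\mathcal B$, and let $x_n\in\mathcal B$. Suppose that for each $j$ there is a bounded sequence $(h^j_n)_n$ in $\mathcal K$ with $\|x_n-\iota h_n^j\|\le2^{-j}$. Then, along a subsequence, there are $x\in\mathcal B$, $h^j\in\mathcal K$ and $c_j<\infty$ such that*
$$\|x-\iota h^j\|\le2^{-j},\qquad\Big\|\sum_na_n(h_n^j-h^j)\Big\|^2\le c_j\sum_na_n^2\tag{3}$$
*for all finitely supported $a$. Consequently $\|\sum\lambda_nx_n-x\|\to0$ uniformly as $|\lambda|\to0$.*

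*Proof.* By diagonalization, assume $h^j_n\to h^j$ weakly for every $j$. Weak lower semicontinuity gives $\|\iota h^i-\iota h^j\|\le2^{-i}+2^{-j}$. So $\iota h^j$ converges to some $x$ satisfying the first bound.

Thin the sequence so that
$$|\langle h^j_n-h^j,h^j_k-h^j\rangle|\le4^{-n}\qquad\text{whenever }k<n\text{ and }j\le n.$$
For each $j$ the Gram matrix then has bounded absolute row sums, which gives the second bound. Finally, for every $j$,
$$\Big\|\sum\lambda_nx_n-x\Big\|\le2^{1-j}+\|\iota\|(c_j|\lambda|)^{1/2}.\qquad∎$$

Property (3) passes to subsequences. With larger $c_j$, it also survives adding finitely many terms. It is therefore compatible with diagonal arguments, as is (S4).

## 4. Proof of Theorem 3

Step 1 adapts a truncation from [DS]. Step 2 follows [M1] in applying the Kadec–Pełczyński lemma to drift densities.

By Lemma 1, we may assume $X_0^n=0$ and $\|X^n\|_{\mathcal H}\le C$ under $\mathbb P$.

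**Step 1: truncation.** By (S5), assume that $([X^n]_T^{1/2}\wedge2^n)$ is uniformly integrable. Put $\tau_n=\inf\{t:[X^n]_t>4^n\}$ and
$$\tilde X^n=(X^n)^{\tau_n}-\Delta X^n_{\tau_n}1_{[\tau_n,T]}.\tag{4}$$
Then $[\tilde X^n]_T^{1/2}\le[X^n]_T^{1/2}\wedge2^n$, and $\|\tilde X^n\|_{\mathcal H}\le3C$ by (S2). Also $\mathbb P(\tau_n\le T)\le C2^{-n}$. By Lemma 5, it suffices to prove the theorem for $(\tilde X^n)$.

**Step 2: the exhaustion.** Take a clock for $(\tilde X^n)$ and write $\tilde X^n=M^n+\varphi^n\cdot\Lambda$ canonically. The $\varphi^n$ are bounded in $L^1(\nu)$. By (S5), assume that $(|\varphi^n|\wedge2^n)$ is uniformly $\nu$-integrable. The set $\mathcal N=\limsup_n\{|\varphi^n|>2^n\}$ is $\nu$-null by Borel–Cantelli. Define the exhaustion
$$D_m=\mathcal N\cup\bigcap_{n\ge m}\{|\varphi^n|\le2^n\}.$$
For each $m$, the sequence $(1_{D_m}\varphi^n)_n$ is uniformly $\nu$-integrable.

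**Step 3: approximation from a Hilbert space.** Let $\mathcal K$ be the Hilbert sum of the space of square-integrable martingales null at $0$ and $L^2(\nu)$. Put $\iota(L,\psi)=L+\psi\cdot\Lambda$. Since $\Lambda_T\le1$, the Doob and Cauchy–Schwarz inequalities show that $\iota:\mathcal K\to\mathcal H$ is bounded and that
$$\mathbb E\,\Theta(\iota h)^2\le c\|h\|^2.\tag{5}$$

Fix $m$ and let $x_n=1_{D_m}\cdot\tilde X^n$. We check the hypothesis of Lemma 6.

For the drift, use $\psi^n=1_{D_m}\varphi^n1_{\{|\varphi^n|\le K\}}$. By Step 2, the error in $\mathcal H$ tends to $0$ as $K\to\infty$, uniformly in $n$.

The martingale part $L^n=1_{D_m}\cdot M^n$ satisfies
$$[L^n]_T^{1/2}\le[\tilde X^n]_T^{1/2}+(1_{D_m}|\varphi^n|\cdot\Lambda)_T.$$
The last term is at most $K$ plus a variable whose expectation tends to $0$ as $K\to\infty$, uniformly in $n$. So $([L^n]_T^{1/2})_n$ is uniformly integrable.

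For $L=L^n$, put
$$\sigma=\inf\{t:[L]_t>K\},\qquad J=\Delta L_\sigma1_{[\sigma,T]},\qquad L'=L^\sigma-J+J^p.$$
Then $L'$ is the martingale part of $L^\sigma-J$, so $\mathbb E[L']_T\le K$ by (S2). Since $L-L'=(L-L^\sigma)+(J-J^p)$,
$$\|L-L'\|_{\mathcal H}\le3\,\mathbb E\big([L]_T^{1/2}1_{\{[L]_T>K\}}\big).$$
This tends to $0$ as $K\to\infty$, uniformly in $n$. So Lemma 6 applies.

Diagonalize over $m$. Lemma 4(a), applied to the Cesàro means, gives a semimartingale $Y$ such that the limit $x$ belonging to $m$ equals $1_{D_m}\cdot Y$. This proves (i).

**Step 4: almost sure convergence.** Keep the notation of Lemma 6, suppressing $m$. Apply (S4) diagonally, for all $m$ and $j$, to the variables $\Theta(x_n-\iota h_n^j)$. By (S2) and Fatou's lemma, their hereditary Cesàro limits $r_j$ satisfy $\mathbb E r_j\le c2^{-j}$.

Fix a further subsequence $(n_k)$ and an index $j$, and put $g_k=\iota(h^j_{n_k}-h^j)$. We use Rajchman's argument along squares. By (3) and (5), both
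$$i^{-2}\,\Theta\Big(\sum_{k\le i^2}g_k\Big)\qquad\text{and}\qquad i^{-2}\sum_{i^2<k\le(i+1)^2}\Theta(g_k)$$
have second moment $O(i^{-2})$. Both therefore tend to $0$ a.s., and so $\Theta(\frac1N\sum_{k\le N}g_k)\to0$ a.s. It follows that
$$\limsup_N\Theta\Big(\frac1N\sum_{k\le N}x_{n_k}-x\Big)\le r_j+\Theta(\iota h^j-x).$$
The right side has expectation at most $2c2^{-j}$, and $j$ is arbitrary. This proves (ii). ∎

## 5. Proof of Theorem 1 and the corollary

We need a version of Fatou's lemma.

**Lemma 7.** *Let $W^n$ be local supermartingales null at $0$, with $(W^n-W)^*\to0$ in probability. Suppose $\Delta W^n\ge-H$ for all $n$, where $H\ge0$ is adapted and left-continuous and $H^*<\infty$. Then $W$ is a local supermartingale.*

*Proof.* Pass to a subsequence converging uniformly a.s., and put
$$\rho_K=\inf\{t:\inf_nW^n_t<-K\text{ or }H_t>K\}.$$
Almost surely $\rho_K=\infty$ for large $K$. Each $(W^n)^{\rho_K}$ is bounded below by $-2K$, so it is a supermartingale. By the conditional Fatou lemma, so is $W^{\rho_K}$. ∎

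*Proof of Theorem 1.* Take $\mathbb Q=\mathbb P$. We may assume $\|X^n\|_q\le C$: this holds in cases (a) and (b), and otherwise we subtract the initial values. Write $X^n=U^n-V^n$ with nonnegative supermartingales satisfying $U_0^n+V_0^n\le C+1/n$. In case (b), take $V^n=0$.

**Step 1: bounding the left limits.** Take a clock for all the $U^n$ and $V^n$. By Lemma 2(c), the sequence $(U^n_-+V^n_-)$ is bounded in $L^1(\nu)$.

Apply (S4) diagonally and replace the sequences by their block means. We may then assume that $U^n_-+V^n_-$ converges $\nu$-a.e. to a finite limit, and that $U^n_t$ and $V^n_t$ converge a.s. for each $t\in\mathbb T$. The predictable process
$$\Sigma=\sup_n(U^n_-+V^n_-)$$
is finite $\nu$-a.e. The sets $B_k=\{\Sigma\le k\}\cup\{\Sigma=\infty\}$ form an exhaustion. By Lemma 2(a) and (1),
$$\sup_n\|1_{B_k}\cdot U^n\|_{\mathcal H}\le7\sqrt{k(C+1)}+49(C+1),$$
and the same holds for $V^n$. Put $w=\sum_{k\ge1}2^{-k}1_{B_k}$. Then $(w\cdot U^n)$ and $(w\cdot V^n)$ are bounded in $\mathcal H$.

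**Step 2: convergence.** Apply Theorem 3(i) to $(w\cdot U^n)$, and then to $(w\cdot V^n)$ along the resulting subsequence. Let $(D_m)$ be the intersection of the two resulting exhaustions with $(B_m)$. Let $\bar U^n$ and $\bar V^n$ be the block means of the final subsequence.

Since $1/w\le2^m$ on $D_m$, the sequences $1_{D_m}\cdot\bar U^n$ and $1_{D_m}\cdot\bar V^n$ converge for $d$. By Lemmas 3 and 4(a), $\bar U^n\to U$ and $\bar V^n\to V$ along $(D_m)$ for some semimartingales $U$ and $V$. Normalize them by $U_0=\lim\bar U^n_0$ and $V_0=\lim\bar V^n_0$.

Thus $Y^n=\bar U^n-\bar V^n$ converges σ-locally to $Y=U-V$. Lemma 4(b) provides the disjoint sets, after passing to a subsequence. This proves the main assertion.

Put $F_t=\lim_n\bar U^n_t$ for $t\in\mathbb T$. It remains to show that $U-F$ is nondecreasing on $\mathbb T$ and that $U$ is a nonnegative supermartingale. The same argument applies to $V$. Since $U_0+V_0\le C$, both (a) and (b) will follow.

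**Step 3: $U-F$ is nondecreasing.** By Lemma 4(b), there are a subsequence and disjoint predictable sets $G_k$ such that
$$W^k:=1_{G_k^c}\cdot\bar U^{n_k}\to U-U_0\quad\text{for }d.$$
The processes $R^k=1_{G_k}\cdot\bar U^{n_k}$ are local supermartingales. They satisfy
$$R^k\ge-(C+1)-W^k,\qquad R^k_t\to F_t-U_t\ \text{ in probability for }t\in\mathbb T.$$

Fix $K>0$ and let $\sigma_k=\inf\{t:W^k_t>K\}$. Before $\sigma_k$ we have $R^k\ge-(C+1+K)$. This bound also holds at $\sigma_k$, because $R^k$ and $W^k$ never jump simultaneously. Hence
$$\mathcal E^k=\exp\big(-(R^k)^{\sigma_k}\big)\le b:=e^{C+1+K}.$$

By Itô's formula, $\mathcal E^k$ is the sum of a local martingale and an increasing process, and $1_{G_k^c}\cdot\mathcal E^k=0$. Being bounded, it is special. In its canonical decomposition $\mathcal E^k=1+L^k+A^k$, the process $A^k$ is therefore increasing, and $L^k=1_{G_k}\cdot L^k$.

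Integration by parts gives $[\mathcal E^k]\le b^2-2\mathcal E^k_-\cdot L^k$. By localization and (S2), $\mathbb E[L^k]_T\le b^2$.

Fix $s<t$ in $\mathbb T$. Since the $G_k$ are disjoint, the variables $L^k_t-L^k_s$ form a bounded orthogonal sequence in $L^2$. They tend weakly to $0$. So for every event $\Omega'$,
$$\liminf_k\mathbb E\big[1_{\Omega'}(\mathcal E^k_t-\mathcal E^k_s)\big]\ge0.$$
If $\Omega'\subset\{(U-U_0)^*<K\}$, then $\mathbb P(\Omega'\cap\{\sigma_k\le T\})\to0$. Bounded convergence gives
$$\mathbb E\big[1_{\Omega'}(e^{U_t-F_t}-e^{U_s-F_s})\big]\ge0.$$
As $\Omega'$ and $K$ are arbitrary, $U_t-F_t\ge U_s-F_s$ a.s. Taking $s=0$ gives $U_t\ge F_t\ge0$ on $\mathbb T$. By right-continuity, $U\ge0$.

**Step 4: $U$ is a supermartingale.** The local supermartingales $1_{D_m}\cdot\bar U^n$ have jumps at least $-m$, because $D_m\subset B_m$ and $\{\Sigma=\infty\}$ is $\nu$-null. By Lemma 7, $1_{D_m}\cdot U$ is a local supermartingale.

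As $m\to\infty$, these processes converge to $U-U_0$. By Step 3, their jumps are at least $-U_-$. Lemma 7 applies again, so $U$ is a local supermartingale. Being nonnegative, it is a supermartingale. ∎

*Proof of the corollary.* Let $R=1/Z$, and take a clock for $R$. By Lemma 2(c), (S4) and Theorem 1, there are forward convex combinations $\hat Y^n=ZY^n$ of $(ZX^n)$ that converge along some exhaustion $(D_m)$ and whose left limits converge $\nu$-a.e.

By Egorov's theorem, we may assume that $\hat Y^n_-$ converges uniformly on each $D_m$, outside a $\nu$-null set. Integration by parts gives
$$Y^n-Y^n_0=R_-\cdot\hat Y^n+\hat Y^n_-\cdot R+[\hat Y^n,R].$$
After integrating $1_{D_m}$, each of the three terms is $d$-Cauchy. For the first, use local boundedness of $R_-$. For the second, use the uniform convergence and Lemma 2(a). For the third, use the Kunita–Watanabe inequality.

Each term also forms a UT family. Indeed, $(\hat Y^n)$ is UT, and $(\hat Y^n)^*$ and $[\hat Y^n]_T$ are bounded in probability. Lemma 4(a) finishes the proof. ∎

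## 6. Proof of Theorem 2

Assume $X^n_0=0$ and $\|X^n\|_q+\mathbb E(\Delta X^n)^*\le C$ under $\mathbb P$. We make each term on the right of (2) small for differences of Cesàro means.

**Step 1: truncation.** By (S5), assume that $((\Delta X^n)^*\wedge2^n)$ is uniformly integrable. Define $\tilde X^n$ by (4), now with $\tau_n=\inf\{t:|\Delta X^n_t|>2^n\}$. Then
$$\|\tilde X^n\|_q\le2C,\qquad(\Delta\tilde X^n)^*\le(\Delta X^n)^*\wedge2^n,\qquad\mathbb P(\tau_n\le T)\le C2^{-n}.$$
By Lemma 5, it suffices to treat $(\tilde X^n)$.

**Step 2: jumps.** Choose stopping times $(T_i)$ with disjoint graphs that exhaust the jumps of all the $\tilde X^n$. Put
$$x_n=\big(\Delta\tilde X^n_{T_i}1_{\{T_i\le T\}}\big)_i\in L^1(\Omega;c_0).$$
The element $x_n1_{\{[\tilde X^n]_T\le K\}}$ has norm at most $\sqrt K$ in the Hilbert space $L^2(\Omega;\ell^2)$. Its distance from $x_n$ in $L^1(\Omega;c_0)$ is
$$\mathbb E\big((\Delta\tilde X^n)^*1_{\{[\tilde X^n]_T>K\}}\big).$$
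The maximal jumps are uniformly integrable, and $([\tilde X^n]_T)$ is bounded in probability by Lemma 3. So this distance tends to $0$ as $K\to\infty$, uniformly in $n$. Pass to the subsequence given by Lemma 6.

**Step 3: left limits and drifts.** Take a clock for $(\tilde X^n)$, with drift densities $\varphi^n$. By Lemma 2 and (S3), both $(\tilde X^n_-)$ and $(\varphi^n)$ are bounded in $L^1(\nu)$. Pass to a subsequence to which the conclusion of (S4) applies for both. This is the required subsequence.

For a further subsequence $\alpha$, let $S^{\alpha,N}$ denote its $N$th Cesàro mean. Egorov's theorem gives an exhaustion $(D^\alpha_m)$ such that, outside a $\nu$-null set, $S^{\alpha,N}_-$ and the drift density of $S^{\alpha,N}$ converge uniformly on each $D^\alpha_m$. The limits agree $\nu$-a.e. for different $\alpha$.

**Step 4: conclusion.** Let $\alpha,\beta$ be two such subsequences. Put $Z=S^{\alpha,N}-S^{\beta,N'}$ and $D=D^\alpha_m\cap D^\beta_m$. Then $\|Z\|_q\le4C$. As $N,N'\to\infty$:

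- $Z_-$ and the drift density of $Z$ tend to $0$ uniformly on $D$, outside a $\nu$-null set;
- $\mathbb E(\Delta Z)^*\to0$, by Step 2.

By (2) and Lemma 2(a),
$$\big\|1_{D^\alpha_m\cap D^\beta_m}\cdot(S^{\alpha,N}-S^{\beta,N'})\big\|_{\mathcal H}\to0.\tag{6}$$
Let $\beta$ be the whole selected subsequence. By (6) with $\alpha=\beta$ and Lemma 4(a), $S^{\beta,N}$ converges along $(D^\beta_m)$ to a semimartingale $Y$. For arbitrary $\alpha$, (6) then shows that $S^{\alpha,N}\to Y$ along $(D^\alpha_m\cap D^\beta_m)$. ∎

## 7. Proof of Theorem 4

In both parts we first construct i.i.d. nonnegative local martingales. We then stop them to obtain bounded martingales.

### Part (a)

Take $T=3$. Let $B^n$ be Brownian motions started at $1$ and absorbed at $0$, with $B^n_\infty=0$. Let $\theta_n$ be uniform on $[1,2]$. All these objects are independent.

Let $\gamma(s)$ equal $0$ for $s\le0$, $s/(1-s)$ for $0<s<1$, and $\infty$ for $s\ge1$. Put
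$$X^n_t=B^n_{\gamma(t-\theta_n)}.$$
Use the usual augmentation of the filtration generated by the $X^n$, with all $\theta_n$ revealed at time $1$. The $X^n$ are continuous nonnegative local martingales. They satisfy $[X^n,X^k]=0$ for $n\ne k$, and $\mathbb P((X^n)^*\ge a)=1/a$ for $a\ge1$.

**Failure of (M).** For a convex combination $Z=\sum\lambda_iX^i$ and $a\ge1$, nonnegativity and independence give
$$\mathbb P(Z^*\ge a)\ge1-\prod_i(1-\lambda_i/a)\ge1-e^{-1/a}.$$
Any sequence of forward convex combinations has a subsequence $(Z^k)$ with disjoint index sets. The $Z^k$ are independent. The strong law for bounded independent variables gives, for every $K>1$,
$$\liminf_N\frac1N\sum_{k\le N}\big((Z^k)^*\wedge K\big)\ge\int_1^K(1-e^{-1/a})\,da\quad\text{a.s.}$$
Hence $\frac1N\sum_{k\le N}(Z^k)^*\to\infty$ a.s. By Fatou's lemma, $((Z^k)^*)$ is unbounded in $L^1(\mathbb Q)$ for every $\mathbb Q\sim\mathbb P$. By Lemma 1 and (S2), (M) fails.

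**No common exhaustion.** Suppose some subsequence had one. Choose a member $D$ of the exhaustion with $(\mathbb P\otimes dt)(D^c)\le1/4$.

For an integer $a\ge2$, let $\eta^n_a$ be the exit time of $B^n$ from $(0,a)$. Then $\mathbb E\eta^n_a=a-1$, and the Burkholder–Davis–Gundy inequality gives $\mathbb E(\eta^n_a)^2\le ca^3$. Put
$$\psi^{n,a}_t=a^{-1}\gamma'(t-\theta_n)\,1_{\{0<\gamma(t-\theta_n)<\eta^n_a\}}.$$
Then $\psi^{n,a}_t\,dt\le a^{-1}d[X^n]_t$ and $\int\psi^{n,a}_t\,dt=\eta^n_a/a$. The latter has mean at least $1/2$. Integrating over $\theta_n$ shows that $\mathbb E\psi^{n,a}_t\le1$ for each $t$.

An integrable i.i.d. sequence converges weakly in $L^1$ to its mean. Apply this for each $t$, and use dominated convergence in $t$:
$$\lim_n\mathbb E\int1_{D^c}\,\psi^{n,a}_t\,dt\le1/4.$$
We can therefore choose a further subsequence with $\mathbb E\int1_D\,\psi^{n_k,a}_t\,dt\ge1/5$ whenever $2\le a\le k$. For $N\ge2$, put
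$$I_N=\frac1N\sum_{N<k\le2N}\int1_D\,\psi^{n_k,N}_t\,dt.$$
Then $\mathbb EI_N\ge1/5$. Dropping $1_D$ and using independence gives $\mathbb EI_N^2\le1+c$. So $I_N$ does not tend to $0$ in probability.

However, the Cesàro means $S^N$ of this further subsequence satisfy
$$I_N\le4\,[1_D\cdot(S^{2N}-S^N)]_T.$$
The right side tends to $0$ in probability if $1_D\cdot S^N$ converges for $d$. This is a contradiction.

Finally, stop $X^n$ on reaching $2^n$. This gives bounded martingales and changes the $n$th path with probability $2^{-n}$. By Borel–Cantelli, the means of the $(Z^k)^*$ still diverge. By Lemma 5, there is still no common exhaustion.

### Part (b)

Take $T=2$. Choose integers $K_j$ with $K_0=1$, $K_{j+1}\ge16^{j+1}K_j$ and $\sum_j\Phi(K_j)/K_j<\infty$.

Let $X$ be the following Markov chain, started at $1$. It leaves $K_j$ at rate $4^j$. It then jumps to $K_{j+1}$ with probability $K_j/K_{j+1}$, and otherwise to the absorbing state $0$.

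Concretely, let $\sigma_j=\sum_{i<j}4^{-i}e_i$, with independent standard exponential variables $e_i$. Let $\ell$ be independent of these, with $\mathbb P(\ell\ge j)=1/K_j$. Then $X=K_j$ on $[\sigma_j,\sigma_{j+1})$ for $j\le\ell$, and $X=0$ afterwards. Since $(\Delta X)^*\le K_\ell$, we have $\mathbb E\,\Phi((\Delta X)^*)<\infty$.

Let $M^j$ be $X$ stopped on reaching $K_j$. It is a martingale with values in $[0,K_j]$, so $\mathbb E(M^j_T-1)^2\le K_j$. Put
$$W^j_t=K_j1_{\{\ell\ge j,\ \sigma_{j+1}\le t\}},\qquad b^j_t=4^jK_j1_{\{X_{t-}=K_j\}}.$$
Then $W^j-\int_0^\cdot b^j_s\,ds$ is a martingale with second moment at most $K_j$. On $\{\ell\le j\}$ we have $X=M^j-W^j$. Hence, on that event,
$$X=1+L^j-\int_0^\cdot b^j_s\,ds,$$
where $L^j$ is a martingale null at $0$ with $\mathbb E(L^j_T)^2\le4K_j$.

Let $(X^n)$ be independent copies of $X$, in the usual augmentation of their joint filtration. Fix any subsequence. Let $S^N$ and $\bar b^{j,N}$ be the means of its first $N$ copies of $X$ and $b^j$. A union bound, independence and Doob's inequality give
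$$d\Big(S^N+\int_0^\cdot\bar b^{j,N}_s\,ds\Big)\le\frac N{K_{j+1}}+4\sqrt{\frac{K_j}N}.\tag{7}$$
The right side tends to $0$ along both $N_j=2^jK_j$ and $N'_j=8^jK_j$. We show that the limits along these two sequences differ.

**Along $N_j$.** We have $(\mathbb P\otimes dt)(b^j\ne0)\le(4^jK_j)^{-1}$. So the predictable set $O_j=\{\bar b^{j,N_j}\ne0\}$ has measure at most $2^{-j}$, and $\limsup_jO_j$ is null. Consider the exhaustion
$$D_m=\limsup_jO_j\ \cup\ \bigcap_{j\ge m}O_j^c.$$
For $j\ge m$, we have $\int1_{D_m}\bar b^{j,N_j}\,ds=0$. By (7), $S^{N_j}\to1$ σ-locally.

**Along $N'_j$.** Since $\mathbb EW^j_t=\mathbb P(\sigma_{j+1}\le t)$, the function $f_j(t)=\mathbb Eb^j_t$ is the density of $\sigma_{j+1}$. Also $\mathbb E\int(b^j_t)^2\,dt\le4^jK_j$. By independence,
$$\mathbb E\int_0^T\big(\bar b^{j,N'_j}_t-f_j(t)\big)^2dt\le2^{-j}.$$
Each $f_j$ is the density of $e_0$ convolved with the law of $\sigma_{j+1}-e_0$. Translation is continuous in $L^1$, so $f_j\to f$ in $L^1$, where $f$ is the density of $\sigma_\infty=\lim_j\sigma_j$. By (7),
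$$S^{N'_j}\to1-\int_0^\cdot f(s)\,ds\quad\text{in the Émery topology}.$$
This limit is not constant, because $\mathbb E\sigma_\infty=4/3<T$. By uniqueness of σ-local limits, $(S^N)$ does not converge σ-locally.

Finally, stop $X^n$ on reaching $K_n$. This gives bounded martingales and does not increase the maximal jumps. Since $\sum_n1/K_n<\infty$, Lemma 5 shows that the Cesàro means of every subsequence still fail to converge σ-locally. ∎
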